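\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{parraf}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\FX}{\mathfrak X}
\newcommand{\FY}{\mathfrak Y}
\newcommand{\FS}{\mathfrak S}
\newcommand{\FT}{\mathfrak T}
\newcommand{\FV}{\mathfrak V}
\newcommand{\FW}{\mathfrak W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
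\newcommand{\fz}{\mathfrak z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CH}{\mathcal H}
\newcommand{\BA}{\mathbb A}
\newcommand{\sfn}{\mathsf{NFS}}
\newcommand{\om}{\widehat{\Omega}^1}
\newcommand{\wt}{\widetilde}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Structure theorems for singular maps of formal schemes]
{Structure theorems for maps of formal schemes with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso, Jerem\'{\i}as and P\'erez proved that a smooth map of locally noetherian formal schemes is locally a completion of a smooth adic map. We characterize the pseudo-finite type maps with affine source that are completions of finite type maps: this happens if and only if it happens for an infinitesimal neighborhood of sufficiently high finite order of the singular subscheme. The base is any locally noetherian formal scheme, and no flatness, reducedness or excellence is assumed. In particular, the factorization exists on every affine open subset as soon as the singular subscheme is adic over the base. Order one suffices for local complete intersections, and order zero for hypersurfaces in characteristic zero. These orders are optimal, no order works for all maps, and the source cannot be arbitrary.
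\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The simplest way to produce a non adic map of formal schemes is to take a map of finite type $\FX'\to\FY$ and complete $\FX'$ along a closed subscheme. We call the resulting maps \emph{algebraizable}. Many questions about them reduce to the adic case, and to usual schemes when $\FY$ is a scheme. Alonso, Jerem\'{\i}as and P\'erez showed in \cite[Theorems 7.12 and 7.13]{AJP2} that a smooth or \'etale map $f\colon\FX\to\FY$ is algebraizable on some neighborhood of each point of $\FX$. One may ask how large this neighborhood can be, and what happens when $f$ has singularities. Some condition is then needed, as an example of Whitney \cite{Wh} shows.

Several sufficient conditions are known. Artin \cite[Theorem 3.8]{Ar} algebraized isolated singularities over a field. Elkik \cite[Th\'eor\`eme 7]{El} treated adic algebras that are smooth outside a principal ideal of definition, and Temkin \cite[\S 3]{Te} applied her theorem to certain non adic formal schemes. Gabber and Zavyalov \cite[Theorem 1.2]{GZ} extended Elkik's theorem to any ideal of any noetherian ring, again for adic algebras. For non adic maps, the theorem of Alper, Hall, Halpern-Leistner and Rydh \cite[Theorem 1.1]{AHHR} algebraizes affine formal schemes that are smooth over an excellent affine scheme.

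In this paper we give a condition that is both necessary and sufficient. A pseudo-finite type map $f\colon\FX\to\FY$ has a canonical singular subscheme $\FS_0\subset\FX$, with infinitesimal neighborhoods $\FS_n$. Our main result, Theorem \ref{main}, is the following.
\begin{quote}
\emph{If $\FX$ is affine, there is an integer $N$ such that, for any $n\ge N$, the map $f$ is algebraizable if and only if $\FS_n\to\FY$ is.}
\end{quote}
Here $\FY$ is an arbitrary locally noetherian formal scheme. The condition is automatic when $\FS_0$ is adic over $\FY$ (Corollary \ref{adic}). Thus the factorization of \cite{AJP2} exists on \emph{every} affine open subset, and it persists in the presence of such singularities. We also show that one can take $N=1$ for local complete intersections and $N=0$ for hypersurfaces in characteristic zero (Theorem \ref{orders}). For instance, a formal hypersurface singularity over a field of characteristic zero, isolated or not, is algebraic if and only if its Tjurina algebra is.

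The idea that a singularity is determined by a neighborhood of its singular locus is classical; see Tougeron \cite{To}, Cutkosky and Srinivasan \cite{CS}, and M\"ohring and van Straten \cite{MS}. The last paper is the closest to ours. It shows that two algebras are isomorphic when their equations and relations agree modulo a high power of an ideal annihilating the cotangent cohomology $T^1$, and it deduces that singularities over a field with finite dimensional $T^1$ are algebraic. Our use of $T^1$ follows this line. However, an algebraic candidate to compare with $\FX$ has to be constructed, and Artin approximation is not available over our bases. We construct it order by order, and then reduce to the adic theorem of Gabber and Zavyalov, which we use and do not reprove.

Let us describe the contents of the sections. Section \ref{s1} fixes the notation and states the two deep results that we quote. Section \ref{s2} introduces the singular subscheme and shows that an algebraization of $\FS_n$, for $n$ large, also algebraizes the subscheme $\FS_0\subset\FS_n$. This needs an argument because formal fibers may be non reduced. In Section \ref{s3} we pass from a neighborhood of finite order to all of them, and from these to $\FX$. Section \ref{s4} deals with complete intersections by a direct method. The main theorems are in Section \ref{s5}, followed by examples showing that they are sharp.

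\section{Preliminaries}\label{s1}

We use the terminology of \cite{AJP1,AJP2}. In particular, $\sfn$ is the category of locally noetherian formal schemes, maps of finite type are adic, and smooth maps are of pseudo-finite type but need not be adic. Completion morphisms are the \'etale maps $f$ for which the map of schemes $f_0\colon X_0\to Y_0$ is a closed immersion \cite[Theorem 7.5]{AJP2}. They are stable under composition and base change.

\begin{defn}
An \emph{algebraization} of a map $f\colon\FX\to\FY$ in $\sfn$ is a factorization
\[
\FX\xto{\kappa}\FX'\xto{f'}\FY
\]
in which $\kappa$ is a completion morphism and $f'$ is of finite type. If there is one, we say that $f$ is \emph{algebraizable}, or that $\FX$ is algebraizable over $\FY$.
\end{defn}

\begin{parraf}\label{quoted}
We will use the following results.
\begin{enumerate}
\item (A special case of \cite[Theorem 1.2]{AHHR}.) Let $X$ be an affine closed subscheme of a quasi-separated scheme $V$. There is an \'etale map $W\to V$, with $W$ affine, such that $W\times_VX\to X$ is an isomorphism.
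\item (\cite[Theorem 1.2]{GZ}; for $\fd$ principal, \cite[Th\'eor\`eme 7]{El}.) Let $\fd$ be an ideal of a noetherian ring $D$, let $S$ be the $\fd$-adic completion of $D[Y_1,\dots,Y_m]$, and let $E=S/I$. Suppose that, for all $a$ in some power of $\fd$, multiplication by $a$ on $I/I^2$ factors through the map $I/I^2\to E^m$ given by the partial derivatives. (That is, $E$ is rig-smooth over $(D,\fd)$ in the sense of \cite[Tag 0GAI]{St}.) Then $E$ is $D$-isomorphic to the $\fd$-adic completion of a finitely generated $D$-algebra.
\end{enumerate}
\end{parraf}

\begin{lem}\label{affine}
Let $g\colon\FX\to\FV$ be a map in $\sfn$ such that $\FX$ is affine and $g_0\colon X_0\to V_0$ is an immersion. Then $g$ factors as $\FX\xto{h}\FW\to\FV$, where $\FW$ is affine and adic \'etale over $\FV$, and $h_0$ is a closed immersion. Consequently, an algebraizable map with affine source has an algebraization with $\FX'$ affine.
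\end{lem}

\begin{proof}
Apply \ref{quoted}(1) to an open subset of $V_0$ in which $X_0$ is closed. The resulting affine scheme $W_0$ lifts to an adic \'etale $\FV$-formal scheme $\FW$, which is affine, and $X_0\to W_0$ lifts to $h$ \cite[Propositions 7.7 and 7.1]{AJP2}. If $g$ is a completion morphism, then $h$ is \'etale \cite[Proposition 2.13]{AJP1}, so it is a completion morphism too.
\end{proof}

\begin{parraf}\label{extended}
Let $Q$ be the completion of a noetherian ring $P$ along an ideal $\fj_0$, and put $\fj=\fj_0Q$. An ideal of $Q$ is \emph{extended} (from $P$) if it is generated by the image of an ideal of $P$. As $Q$ is flat over $P$, finite sums, products and intersections of extended ideals are extended. We record two more facts.
\begin{enumerate}
\item If $\fa=\fa_0Q$ is extended and $\fj^k\fa\subset\fb\subset\fa$, then $\fb$ is extended. Indeed, $\fa/\fj^k\fa=\fa_0/\fj_0^k\fa_0$.
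\item An endomorphism of $Q$ that induces the identity on $Q/\fj$ and on $\fj/\fj^2$ is an automorphism, because it induces the identity on $\gr_\fj Q$.
\end{enumerate}
\end{parraf}

\begin{parraf}
Until the end of Section \ref{s4} we work with a pseudo-finite type map $\spf(A)\to\spf(B)$ in $\sfn$, and we fix ideals of definition $K\subset B$ and $J\subset A$ with $KA\subset J$. By Lemma \ref{affine}, the map is algebraizable if and only if $A$ is the completion, along an ideal containing $K$, of a quotient $C$ of a ring of restricted power series over $B$. We then say that $A$ is algebraizable and that $C\to A$ is an algebraization. For an ideal $L\subset A$, we say that the \emph{pair} $(A,L)$ is algebraizable if $C$ can be chosen so that $L$ is extended from $C$.
\end{parraf}

\begin{parraf}\label{standard}
From now on $P=B\{T_1,\dots,T_r\}$, the ideal $\fj_0\subset P$ contains $K$, and $Q$ and $\fj$ are as in \ref{extended}. A \emph{standard presentation} of $A$ is a surjective $B$-homomorphism $\pi\colon Q\to A$, for some choice of $r$ and $\fj_0$, such that $\pi^{-1}(J)=\fj$. Its kernel will be denoted by $I$.

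Let $\partial_i=\partial/\partial T_i$, and let $\tau\colon P\to P[[U_1,\dots,U_r]]$ be the Taylor expansion $a\mapsto a(T+U)$. For $u\in\fj^2Q^r$, the map $a\mapsto\tau(a)(u)$ extends by continuity to a $B$-endomorphism $\phi_u$ of $Q$. It is an automorphism by \ref{extended}(2). It is the identity modulo the ideal $(u)$ generated by the coordinates of $u$, so it fixes every ideal containing $(u)$. For $u,v\in\fj^2Q^r$ and $a\in Q$, Taylor's formula gives
\begin{equation}\label{taylor}
\phi_{u+v}(a)\equiv\phi_u(a)+\sum_iv_i\,\partial_ia \mod (v)\cdot(u,v).
\end{equation}

Note that the $\fj_0$-adic completion of a finitely generated $P$-algebra $G$ is algebraizable: take for $C$ the $K$-adic completion of $G$.
\end{parraf}

\begin{lem}\label{adapted}
Let $L\subset A$ be an ideal and $C\to A/L$ an algebraization. There is a standard presentation $\pi\colon Q\to A$ such that $\pi^{-1}(L')$ is extended from $P$ for every ideal $L'\supset L$ with $L'/L$ extended from $C$.
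\end{lem}

\begin{proof}
The ring $R=C\times_{A/L}A$ maps onto $C$. It also maps onto $A/J^2$, since $C$ has dense image in $A/L$. Choose finitely many elements of $R$ that generate $C$ topologically over $B$, generate the $B$-algebra $A/J^2$, and include the pairs $(0,a)$ for $a$ in a set of generators of $L$. They define compatible maps $P\to C$ and $P\to A$. Put $\fj_0=\ker(P\to A/J)$ and $\fa_0=\ker(P\to C)$. As $P\to A/J^2$ is onto, the induced map $\pi\colon Q\to A$ is a standard presentation.

By construction $\fa_0A=L$, so $C/\fj_0C=A/(J+L)$. Hence $\fj_0C$ is the contraction of an ideal of definition of $A/L$, and $A/L$ is the $\fj_0$-adic completion of $C=P/\fa_0$. This says that $\pi^{-1}(L)=\fa_0Q$. The assertion for $L'$ follows because $P\to C$ is onto.
\end{proof}

Taking $L=A$, we see that standard presentations always exist.

\section{The singular subscheme}\label{s2}

We define the singular subscheme by means of the Jacobian ideal of Gabber and Ramero (\emph{cf.} \cite[\S 5.4]{GR}), adapted to maps of pseudo-finite type. Then we show that this ideal can be recovered from the quotient by a high power of it.

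\begin{parraf}\label{H}
Let $\lambda\colon M\to F$ be a map of finite modules over a noetherian ring, with $F$ projective. Denote by $H(\lambda)$ the ideal of those $a$ such that $a\cdot1_M$ factors through $\lambda$. It is the annihilator of the functor
\[
M'\mapsto\coker\bigl(\Hom(F,M')\to\Hom(M,M')\bigr),
\]
and also the annihilator of the class of $1_M$ in the value of this functor at $M$. Therefore it commutes with flat base change. A prime $\fp$ contains $H(\lambda)$ if and only if $\lambda_\fp$ has no left inverse, that is, if and only if $\lambda\otimes k(\fp)$ is not injective.
\end{parraf}

\begin{parraf}
A \emph{presentation} of $A$ is a surjective $B$-homomorphism $R\to A$ such that $\spf(R)$ is smooth over $\spf(B)$ and the inverse image of $J$ is an ideal of definition. Standard presentations are examples. If $I$ is the kernel, we have the conormal map
\[
d\colon I/I^2\longrightarrow\om_{R/B}\otimes_RA .
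\]
We write $T^1$ for the functor on finite $A$-modules attached to $d$ in \ref{H}, and put $H=H_{A/B}=H(d)$. By formal smoothness, any presentation maps to any other \cite[(\textbf{0}, 19.3.10)]{EGA}. Two such maps differ, modulo the square of the kernel, by a continuous derivation. So the two-term complex $d$ is well defined up to homotopy, and $T^1$ and $H$ do not depend on the presentation. The Jacobian criterion \cite[Corollary 4.15]{AJP1} says that $H=A$ if and only if $A$ is smooth over $B$.

The module $I/I^2$ is projective if and only if $T^1$ preserves surjections, so this condition is also independent of the presentation. When it holds we say that $A$ has \emph{projective conormal module}. This is the case for smooth algebras and, more generally, for local complete intersections, where $I$ is locally generated by a regular sequence.
\end{parraf}

\begin{parraf}\label{basechange}
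Let $\spf(B')\to\spf(B)$ be flat and of finite type. Let $\spf(A')$ be a completion of a principal open subset of $\spf(A\widehat\otimes_BB')$. The same operations applied to a presentation $R\to A$ give a presentation $R'\to A'$ over $B'$, with $R'$ flat over $R$, kernel $IR'$ and conormal map $d\otimes_AA'$. Hence
\[
H_{A'/B'}=H_{A/B}\,A',
\]
and $A'$ has projective conormal module if $A$ has. It follows that, for any pseudo-finite type map $f\colon\FX\to\FY$ in $\sfn$, these ideals glue to a coherent ideal $\CH_f\subset\CO_\FX$. Its formation commutes with completion of $\FX$ and with flat base change of finite type. Likewise, having projective conormal module is a local property and makes sense for $f$.
\end{parraf}

\begin{defn}
For $n\ge0$, let $\FS_n\subset\FX$ be the closed formal subscheme defined by $\CH_f^{n+1}$. We call $\FS_0$ the \emph{singular subscheme} of $f$ and $\FS_n$ its \emph{neighborhood of order $n$}.
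\end{defn}

The presentations that we use will depend on the neighborhood being algebraized. For this reason we need Artin--Rees constants that do not depend on the presentation.

\begin{lem}\label{AR}
Let $Z\subset\sqrt H$ be an ideal of $A$. There is an integer $c\ge1$ with the following properties.
\begin{enumerate}
\item For every standard presentation $\pi$ and every $n\ge c$, the ideal $\fz=\pi^{-1}(Z)$ satisfies $I\cap\fz^n=\fz^{n-c}(I\cap\fz^c)$.
\item For $n\ge c$, the map $T^1(Z^n/Z^{n+c+1})\to T^1(Z^{n-c}/Z^{n+1})$ is zero.
\item If $a\in A$ annihilates $T^1(M)$ for all finite $A/H^c$-modules $M$, then $a\in H$.
\end{enumerate}
\end{lem}

\begin{proof}
We show that each assertion holds for all large $c$.

(1) Choose generators $z_1,\dots,z_s$ of $Z$, and let $c\ge1$ be such that the kernel of $A[X_1,\dots,X_s]\to\bigoplus_n Z^n$ is generated in degrees $\le c$. Given $\pi$, lift $z_j$ to $\wt z_j\in Q$, so that $\fz=I+(\wt z)$. Modulo $I\fz^{n-1}$, an element of $I\cap\fz^n$ is the value at $\wt z$ of a form $F$ of degree $n$ whose image in $A[X]$ lies in that kernel. Up to a form with coefficients in $I$, we have $F=\sum G_iF_i$, where $\deg F_i=c$, $\deg G_i=n-c$ and $F_i(\wt z)\in I$. Since $I\fz^{c-1}\subset I\cap\fz^c$, the assertion follows.

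(2) Fix one standard presentation and a finite free presentation of $I/I^2$. They give a complex $A^r\xto{\alpha}A^m\xto{\beta}A^l$ such that $T^1(M)$ is the middle cohomology of its tensor product with $M$. A power of $Z$ annihilates $T^1(A)=\ker\beta/\im\alpha$. So, by the Artin--Rees lemma, for $c$ large and $n\ge c$,
\[
\im\beta\cap Z^{n+c+1}A^l\subset\beta(Z^{n+1}A^m),\qquad
\ker\beta\cap Z^nA^m\subset\alpha(Z^{n-c}A^r).
\]
Hence any $v\in Z^nA^m$ with $\beta(v)\in Z^{n+c+1}A^l$ lies in $Z^{n+1}A^m+\alpha(Z^{n-c}A^r)$, as required.

(3) With the same presentation, put $M=I/I^2$. The Artin--Rees lemma for $\End(M)\subset M^m$ gives $\Hom(M,H^cM)\subset H\End(M)$ for $c$ large. If $a$ annihilates the class of the projection $M\to M/H^cM$, then $a\cdot1_M=\rho d+\epsilon$ with $\rho\colon A^r\to M$ and $\epsilon\in\Hom(M,H^cM)$. Every element of $H\End(M)$ factors through $d$, so $a\in H$.
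\end{proof}

\begin{propo}\label{recover}
There is an integer $N$ such that, for every $n\ge N$ and every standard presentation $\pi$ of $A$, if $\pi^{-1}(H^n)$ is extended then so is $\pi^{-1}(H)$.
\end{propo}

\begin{proof}
Take $c$ as in Lemma \ref{AR} for $Z=H$, and $e\ge1$ with $(\sqrt H)^e\subset H$. Put $m=c(e+1)$ and $N=em+1$, and note that $N\ge c+2$. Write $\fh=\pi^{-1}(H)$ and $\fa=I+\fh^n=\fa_0Q$, with $\fa_0\subset P$. Let $\fc_0=\sqrt{\fa_0}$ and $\fc=\fc_0Q$. Clearly $\fc\subset\sqrt\fh$, so $\fc^e\subset\fh$.

We first prove that $\fh\subset\fc$. By flatness it suffices to show that $\fh\subset\fp Q$ for each minimal prime $\fp$ of $\fa_0$. The ring $Q/\fp Q$ embeds in $\Phi=Q\otimes_Pk(\fp)$, so we must show that $\fh\Phi=0$. Put $\Phi'=\Phi/\fh^2\Phi$. It is an $A$-algebra, because $I\subset\fp Q$. The partial derivatives define a linear map
\[
\bar d\colon\fa\otimes_Q\Phi'\longrightarrow\Phi'^{\,r},
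\]
which is obtained by base change from the map of vector spaces $\fa_0\otimes_Pk(\fp)\to k(\fp)^r$. Thus its source is free and its image is a direct summand. By Lemma \ref{AR}(1) we have $I\cap\fh^n\subset\fh^2I$, so the composition
\[
\fa\longrightarrow\fa/\fh^n=I/(I\cap\fh^n)\longrightarrow I/\fh^2I
\]
makes $I\otimes_Q\Phi'$ a direct summand of $\fa\otimes_Q\Phi'$. Moreover $\partial_i(\fh^n)\subset\fh^2$, so $\bar d$ and $d\otimes_A\Phi'$ have the same image. Therefore $d\otimes_A\Phi'$ has projective source, and its image is a direct summand. Its kernel is then a finite projective module whose formation commutes with base change. Every prime of $\Phi'$ contains the image of $H$, so by \ref{H} this kernel has positive rank everywhere, and it is faithful. On the other hand it is annihilated by $H$, by the definition of $H$. We conclude that $\fh\Phi=\fh^2\Phi$, whence $\fh\Phi=\fh^n\Phi=0$.

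Now put $\fb_0=\fa_0+\fc_0^{ec}$ and $\fe_0=\fc_0^{em}$, and let $\fb$ and $\fe$ be their extensions to $Q$. From $\fc^e\subset\fh\subset\fc$ we get
\[
I+\fh^{ec}\subset\fb\subset I+\fh^c,\qquad\fh^n\subset\fe\subset\fh^m .
\]
So $I+\fe=\fa+\fe$, and $I\cap\fe\subset\fh^{ec}I\subset\fb I$ by Lemma \ref{AR}(1). It follows that $I/\fb I=(\fa+\fe)/(\fb\fa+\fe)$. Since $\partial_i(\fe_0)\subset\fb_0$, the partial derivatives define a $P/\fb_0$-linear map
\[
(\fa_0+\fe_0)/(\fb_0\fa_0+\fe_0)\longrightarrow(P/\fb_0)^r,
\]
and its base change to $Q/\fb$ is $d\otimes_AQ/\fb$. By \ref{H}, the ideal $H(d\otimes_AQ/\fb)$ is extended from $P/\fb_0$. This ideal contains $\fh/\fb$. It annihilates $T^1(M)$ for all finite $A/H^c$-modules $M$, so it equals $\fh/\fb$ by Lemma \ref{AR}(3). Hence $\fh$ is extended.
\end{proof}

\section{Algebraization along infinitesimal neighborhoods}\label{s3}

This section has two parts. First we show that, after a change of coordinates, one extended neighborhood of high order makes all of them extended. Then we obtain an algebraization from the whole sequence.

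\begin{lem}\label{step}
Let $Z\subset J\cap\sqrt H$ be an ideal, let $c$ be as in Lemma \ref{AR}, and let $n\ge2c+1$. Let $\pi\colon Q\to A$ be a standard presentation such that $\pi^{-1}(Z)$ and $\pi^{-1}(Z^n)$ are extended. Then there is a standard presentation $\pi'\colon Q\to A$, congruent to $\pi$ modulo $Z^{n-c}$, such that $\pi'^{-1}(Z^{n+1})$ is extended.
\end{lem}

\begin{proof}
Put $\fz=\pi^{-1}(Z)$, $\fa=I+\fz^n$ and $\fk=(I\cap\fz^n)+\fz^{n+c+1}$. As $\fa\cap\fz^c=(I\cap\fz^c)+\fz^n$ and $2n-c\ge n+c+1$, Lemma \ref{AR}(1) gives
\[
\fk=\fz^{n-c}(\fa\cap\fz^c)+\fz^{n+c+1}.
\]
So $\fk$ is extended, and the surjection $p\colon\fa/\fk\to\fa/\fz^n$ is the completion of a map of finite $P$-modules. The inclusion $I\subset\fa$ induces a section $s$ of $p$. Since $\Hom$ between finite modules commutes with completion, $s$ is congruent modulo $\fj$ to a map $s'$ defined over $P$. Then $ps'$ is surjective by Nakayama's lemma, hence bijective. The image of $s'$ is therefore $I'/\fk$ for an \emph{extended} ideal $I'$ such that
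\[
I'+\fz^n=\fa,\qquad I'\cap\fz^n=\fk .
\]

For $g\in I$ there is $g^*\in\fz^n$, unique modulo $\fk$, with $g+g^*\in I'$, and all elements of $I'$ have this form. The rule $g\mapsto\pi(g^*)$ defines a linear map $I/I^2\to Z^n/Z^{n+c+1}$. By Lemma \ref{AR}(2) there is $u\in\fz^{n-c}Q^r\subset\fj^2Q^r$ such that, for all $g\in I$,
\[
\sum_iu_i\,\partial_ig-g^*\in(I+\fz^{n+1})\cap\fz^{n-c}\subset\fz I+\fz^{n+1}=\fz\fa .
\]
The inclusion comes from Lemma \ref{AR}(1), since $n-c\ge c+1$. Also $2(n-c)\ge n+1$, so \eqref{taylor} gives $\phi_u(g)\equiv g+g^*$ modulo $\fz\fa=\fz I'+\fz^{n+1}$. By Nakayama's lemma,
\[
\phi_u(I)+\fz^{n+1}=I'+\fz^{n+1},
\]
and this ideal is extended. As $\phi_u(\fz)=\fz$, we may take $\pi'=\pi\circ\phi_u^{-1}$.
\end{proof}

\begin{cor}\label{limit}
Under the hypotheses of Lemma \ref{step}, there is a standard presentation $\pi_\infty\colon Q\to A$, congruent to $\pi$ modulo $Z^2$, such that $\pi_\infty^{-1}(Z^k)$ is extended for all $k$.
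\end{cor}

\begin{proof}
Iterating the lemma, we get standard presentations $\pi_n=\pi,\pi_{n+1},\dots$ such that $\pi_m^{-1}(Z)=\fz$, the ideal $\pi_m^{-1}(Z^m)$ is extended, and $\pi_{m+1}\equiv\pi_m$ modulo $Z^{m-c}$. They converge to a homomorphism $\pi_\infty$ congruent to $\pi$ modulo $Z^2\subset J^2$, which is therefore a standard presentation. For $m\ge k+c$ we have $\pi_\infty^{-1}(Z^k)=\pi_m^{-1}(Z^k)=\pi_m^{-1}(Z^m)+\fz^k$.
\end{proof}

In the next proof we multiply by an affine space and alter the structure map by a generic small translation. This turns smoothness over $B$ into smoothness over the ambient space, over which the situation is adic. The device of passing to a vector bundle and returning by an approximate section goes back to Elkik \cite{El}.

\begin{propo}\label{decomplete}
Let $Z\subset J\cap\sqrt H$ be an ideal, and let $\pi\colon Q\to A$ be a standard presentation such that $\pi^{-1}(Z^k)$ is extended for all $k$. Then $(A,L)$ is algebraizable for every ideal $L\supset Z$ such that $\pi^{-1}(L)$ is extended.
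\end{propo}

\begin{proof}
Put $D=(1+\fj_0)^{-1}P$, so that $Q$ is faithfully flat over $D$. Let $I_k\subset D$ be the contraction of $\pi^{-1}(Z^k)$, and let $\fd=I_1\subset\fj_0D$. By faithful flatness, $I_{k+1}+\fd^k=I_k$. Let $\wt D$ be the $\fd$-adic completion of $D$, and put
\[
\wt I=\varprojlim I_k/\fd^k\subset\wt D,\qquad\wt A=\wt D/\wt I .
\]
The ideal $\fj_0\wt D$ lies in the Jacobson radical, and $Q$ is the completion of $\wt D$ along it. So $Q$ is faithfully flat over $\wt D$. We have $\wt IQ+\fd^kQ=I+\fd^kQ$ for all $k$, hence $\wt IQ=I$. Thus $A$ is the $\fj_0$-adic completion of $\wt A$. The derivations $\partial_i$ extend to $D$ and $\wt D$ and define a map $\wt d\colon\wt I/\wt I^2\to\wt A^r$ with $\wt d\otimes A=d$. By \ref{H} and faithful flatness, $H(\wt d)$ contains a power of $\fd\wt A$.

Let $z_1,\dots,z_s$ generate $\fd$. Let $S$ be the $\fd$-adic completion of $D[Y]$, where $Y=(Y_{ij})$, $1\le i\le r$, $1\le j\le s$, and put $u_i=\sum_jz_j^2Y_{ij}$. The Taylor expansion extends to $\tau\colon D\to D[[U]]$. The formulas
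\[
\sigma(a)=\tau(a)(u)\quad(a\in D),\qquad\sigma(Y_{ij})=Y_{ij}
\]
define a continuous $B$-endomorphism $\sigma$ of $S$ that is the identity modulo $\fd^2S$. So $\sigma$ is an automorphism, and it fixes every ideal containing $\fd S$. It induces an isomorphism
\[
\sigma\colon\wt A\{Y\}=S/\wt IS\xto{\ \sim\ }E:=S/\sigma(\wt IS).
\]
We regard $E$ as a $D$-algebra through the canonical map $D\to S$.

For $a\in D$, and by continuity for $a\in\wt D$, the chain rule gives
\[
\frac{\partial\sigma(a)}{\partial Y_{ij}}=z_j^2\,\sigma(\partial_ia).
\]
Hence the conormal map of $E$ relative to $D$ is $\mu\circ\lambda$, where $\lambda$ is the base change of $\wt d$ by the flat map $\sigma\colon\wt A\to E$, and $\mu\colon E^r\to E^{rs}$ sends $(a_i)$ to $(z_j^2a_i)$. The ideal $H(\lambda)$ contains a power of $\fd E$, the ideal $H(\mu)$ contains every $z_j^2$, and $H(\mu\lambda)\supset H(\mu)H(\lambda)$. By \ref{quoted}(2), $E$ is the $\fd$-adic completion of a finitely generated $D$-algebra $F$.

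Choose $y_{ij}\in F$ congruent to $Y_{ij}$ modulo $\fd E$, and put $G=F/(y)$. The continuous $\wt A$-endomorphism of $\wt A\{Y\}$ that sends $Y_{ij}$ to $\sigma^{-1}(y_{ij})$ is an automorphism by \ref{extended}(2). So $\sigma$ induces a $B$-isomorphism of $\wt A$ onto $E/(y)$, which is the $\fd$-adic completion of $G$. For every ideal $\fb\supset\fd$ of $D$, this isomorphism takes $\fb\wt A$ to $\fb(E/(y))$. Taking $\fb=\fj_0D$, we see that $A$ is isomorphic to the $\fj_0$-adic completion of $G$. Taking for $\fb$ the contraction of $\pi^{-1}(L)$, we see that $L$ corresponds to an ideal extended from $P$.

Finally, $G=G_0\otimes_PD$ for a finitely generated $P$-algebra $G_0$, and $G$ and $G_0$ have the same $\fj_0$-adic completion. We conclude by the last remark in \ref{standard}.
\end{proof}

\begin{propo}\label{pairs}
Let $L\subset\sqrt H$ be an ideal of $A$. There is an integer $N$ such that, if $(A/L^n,L/L^n)$ is algebraizable for some $n\ge N$, then $(A,L)$ is algebraizable.
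\end{propo}

\begin{proof}
Put $Z=JL$, take $c$ as in Lemma \ref{AR}, and let $N=2c+1$. By Lemma \ref{adapted} there is a standard presentation $\pi$ such that $\pi^{-1}(L^k)$ is extended for $k=1$ and $k=n$. Since
\[
\fj^k\pi^{-1}(L^k)\subset\pi^{-1}(Z^k)\subset\pi^{-1}(L^k),
\]
the ideals $\pi^{-1}(Z)$ and $\pi^{-1}(Z^n)$ are extended by \ref{extended}(1). Corollary \ref{limit} provides $\pi_\infty$, and $\pi_\infty^{-1}(L)=\pi^{-1}(L)$. Now apply Proposition \ref{decomplete} to $\pi_\infty$.
\end{proof}

\section{Complete intersections}\label{s4}

When the conormal module is projective, the equations of $A$ can be perturbed freely and no Artin--Rees constant appears in the result. The iteration in the next proof is the one in Tougeron's implicit function theorem \cite{To}.

\begin{propo}\label{lci}
Suppose that $A$ has projective conormal module, and let $L\subset H$ be an ideal. If $A/HL$ is algebraizable, so is $A$. If the pair $(A/HL,L/HL)$ is algebraizable, so is $(A,L)$.
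\end{propo}

\begin{proof}
Let $\fh$ and $\fl$ denote the inverse images of $H$ and $L$ in a standard presentation. By Lemma \ref{adapted} we may choose it so that $\fa=I+\fh\fl$ is extended and, in the second case, so that $\fl$ is extended too.

The module $I/\fj I$ is projective over $P/\fj_0$. By \cite[Tag 07M5]{St}, it lifts to a finite projective module over an \'etale $P$-algebra $P'$ with $P'/\fj_0P'=P/\fj_0$. The completion of $P'$ is again $Q$. Write the dual of this lift as $\varepsilon P'^m$, with $\varepsilon$ an idempotent matrix, and put $V=\varepsilon Q^m$. The map $V^\vee\to I/\fj I$ lifts to a surjection $V^\vee\to I$, that is, to a vector $g\in V$ whose coordinates generate $I$. Note that $g\in IV=\End(V)g$.

As $g\in\fa V$ and $\fa$ is extended, there is $g'\in\varepsilon P'^m$ such that
\[
g'-g\in\fj^2\fa V=\fj^2\End(V)g+\fj^2\fh\fl V .
\]
Replacing $g$ by $(1+\gamma)g$ for a suitable $\gamma\in\fj^2\End(V)$, we may assume that $g'-g\in\fj^2\fh\fl V$. The surjection $V^\vee\otimes A\to I/I^2$ defined by $g$ is bijective, because it is so modulo $J$ and its target is projective. Put $W=Q^r\oplus\End(V)$ and define
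\[
\Lambda\colon W\to V,\qquad\Lambda(v,\beta)=\varepsilon\sum_iv_i\,\partial_ig+\beta g .
\]
Since $\partial_ig\equiv\varepsilon\,\partial_ig$ modulo $I$, the cokernel of $\Lambda$ is $T^1(A)$. Hence $\fh V\subset\Lambda(W)$.

For $w=(u,\gamma)\in\fj^2\fl W$ put $\Psi(w)=(1+\gamma)\,\varepsilon\,\phi_u(g)\in V$, so that $\Psi(0)=g$. If $k\ge2$ and $w'\in\fj^k\fl W$, then \eqref{taylor} gives
\[
\Psi(w+w')-\Psi(w)-\Lambda(w')\in\fj^{k+2}\fl^2V\subset\fj^{k+2}\fh\fl V .
\]
Suppose that $g'-\Psi(w)\in\fj^k\fh\fl V$. This vector is $\Lambda(w')$ for some $w'\in\fj^k\fl W$, and then $g'-\Psi(w+w')\in\fj^{k+2}\fh\fl V$. Starting from $w=0$ and passing to the limit, we find $(u,\gamma)\in\fj^2\fl W$ with
\[
g'=(1+\gamma)\,\varepsilon\,\phi_u(g).
\]
Now $1+\gamma$ is an automorphism of $V$, and $\varepsilon\,\phi_u(g)=(1+\varepsilon-\phi_u(\varepsilon))\,\phi_u(g)$, where the matrix in parentheses is invertible. So the coordinates of $g'$ generate $\phi_u(I)$. Thus $\phi_u$ identifies $A$ with the completion of $P'/(g')$, which is algebraizable by \ref{standard}. For the second assertion, observe that $\phi_u(\fl)=\fl$.
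\end{proof}

For hypersurfaces in characteristic zero one more order can be gained. We integrate vector fields that preserve the Tjurina ideal, as in the theorems of Mather and Yau \cite{MY} and of Gaffney and Hauser \cite{GH}, and we use the primitive ideal (\emph{cf.} \cite{Pe}).

\begin{propo}\label{hyper}
Suppose that $B$ is a $\mathbb Q$-algebra and that $A=R/(g)$, where $\spf(R)$ is smooth over $\spf(B)$ and $g$ is not a zero divisor. If $A/H$ is algebraizable, so is $A$.
\end{propo}

\begin{proof}
Completing $R$ along $g$, we may assume that $R\to A$ is a presentation. Let $\fj$ be an ideal of definition of $R$, and let $\Theta$ be the module of continuous $B$-derivations of $R$, which is dual to the projective module $\om_{R/B}$. For $a\in R$ put $\ft(a)=(a)+\Theta(a)$. Then $\ft:=\ft(g)$ is the inverse image of $H$. Since $H_{R/B}=R$, Proposition \ref{lci} applied to $R$ and $L=\ft$ gives an algebraization $C\to R$ such that $\ft$ is extended from $C$. The primitive ideal
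\[
\ft'=\{a\in\ft:\Theta(a)\subset\ft\}=\ker\bigl(\ft\to\om_{R/B}/\ft\,\om_{R/B}\bigr)
\]
is also extended, because $R$ is flat over $C$ and $\om_{R/B}=\om_{C/B}\otimes_CR$. Choose $c\ge0$ such that $\ft\cap\fj^{k+c}\subset\fj^k\ft$ for all $k$. As $g\in\ft'$, there is $g'\in C$ whose image lies in $\ft'$ and is congruent to $g$ modulo $\fj^{2c+2}$.

Starting with $g_{c+2}=g$, we construct elements $g_k$, for $k\ge c+2$, with $\ft(g_k)=\ft$ and $g'-g_k\in\fj^{k+c}$. Given $g_k$, we can write
\[
g'-g_k=\gamma g_k+\theta(g_k),\qquad\gamma\in\fj^k,\quad\theta\in\fj^k\Theta .
\]
Then $\theta(g_k)\in\ft'$. For $\partial\in\Theta$ we get $\theta(\partial g_k)=\partial(\theta g_k)+[\theta,\partial](g_k)\in\ft$, so $\theta(\ft)\subset\ft$. As $k\ge2$, the series $\exp(\theta)$ converges to a $B$-automorphism of $R$, which fixes the ideal $\ft$. Put $g_{k+1}=(1+\gamma)\exp(\theta)(g_k)$. Then $\ft(g_{k+1})=\exp(\theta)(\ft)=\ft$ and $g'-g_{k+1}\in\fj^{2k-1}\subset\fj^{k+1+c}$.

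The unit and the automorphism used at step $k$ are trivial modulo $\fj^k$. In the limit we obtain a continuous $B$-automorphism $\phi$ of $R$ such that $g'$ is a unit times $\phi(g)$. So $A\cong R/(g')$, which is a completion of $C/(g')$.
\end{proof}

\section{Structure theorems}\label{s5}

It remains to remove the assumption that the base is affine.

\begin{parraf}\label{plus}
Let $f\colon\FX=\spf(A)\to\FY$ be a pseudo-finite type map in $\sfn$. The affine scheme $X_0$ admits an immersion into some $\BA^r_{Y_0}$ \cite[Tag 04II]{St}. Lift its coordinates to $t_1,\dots,t_r\in A$. By Lemma \ref{affine}, the resulting map $\FX\to\BA^r_\FY$ factors through a map $h\colon\FX\to\FW$, where $\FW$ is affine and adic \'etale over $\BA^r_\FY$. As $\FW$ is separated over $\FY$, the graph of $h$ is closed in $\FX\times_\FY\FW$. Let $\FX^+$ be the completion along this graph.

The \'etale map $\FX^+\to\BA^r_\FX$ sends the graph isomorphically onto the section $T=t$, so it is the completion along this section. That is, $\FX^+=\spf(A[[U_1,\dots,U_r]])$ with $U_i=T_i-t_i$. Thus the projection
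\[
f^+\colon\FX^+\longrightarrow\FW
\]
is a pseudo-finite type map of affine formal schemes. For a closed formal subscheme $\FT\subset\FX$, let $\FT^+\subset\FX^+$ be its inverse image. It is a completion of $\FT\times_\FY\FW$. By \ref{basechange}, the singular subscheme of $\FT^+\to\FW$ is the inverse image of that of $\FT\to\FY$. In particular, the neighborhoods of the singular subscheme of $f^+$ are the $\FS_n^+$.
\end{parraf}

\begin{lem}\label{reduction}
With this notation, $\FT$ is algebraizable over $\FY$ if and only if $\FT^+$ is algebraizable over $\FW$.
\end{lem}

\begin{proof}
If $\FT\to\FT'\to\FY$ is an algebraization, so is $\FT^+\to\FT'\times_\FY\FW\to\FW$.

Conversely, write $\FT=\spf(R)$ and let $J$ be an ideal of definition of $R$. Let $\FT^+=\spf(R[[U]])\to\spf(C)\to\FW$ be an algebraization. Choose $u_i\in C$ congruent to $U_i$ modulo $(J,U)^2$. By \ref{extended}(2), the substitution $U_i\mapsto u_i$ is an $R$-automorphism of $R[[U]]$. So the closed subscheme of $\FT^+$ defined by the $u_i$ projects isomorphically onto $\FT$. It is a completion of $\spf(C/(u))$, which is of finite type over $\FW$ and hence over $\FY$.
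\end{proof}

\begin{thm}\label{main}
Let $f\colon\FX\to\FY$ be a pseudo-finite type map in $\sfn$ with $\FX$ affine. There is an integer $N\ge0$ such that the following conditions are equivalent:
\begin{enumerate}
\item $f$ factors as $\FX\xto{\kappa}\FX'\xto{f'}\FY$, with $\kappa$ a completion morphism and $f'$ of finite type.
\item $\FS_n\to\FY$ has such a factorization for every $n\ge0$.
\item $\FS_n\to\FY$ has such a factorization for some $n\ge N$.
\end{enumerate}
When they hold, $\FX'$ can be taken to be affine.
\end{thm}

\begin{proof}
If (1) holds, then $\CH_f=\CH_{f'}\CO_\FX$ by \ref{basechange}. So $\FS_n$ is a completion of the subscheme of $\FX'$ defined by $\CH_{f'}^{n+1}$, which proves (2). Clearly (2) implies (3).

To prove that (3) implies (1) for a suitable $N$, we may replace $f$ by $f^+$, by Lemma \ref{reduction}. So let $\FX=\spf(A)$ and $\FY=\spf(B)$. Let $N$ be the larger of the integers given by Proposition \ref{recover} and by Proposition \ref{pairs} for $L=H$. Suppose that $A/H^{n+1}$ is algebraizable, with $n\ge N$. Lemma \ref{adapted} gives a standard presentation $\pi$ such that $\pi^{-1}(H^{n+1})$ is extended. By Proposition \ref{recover}, $\pi^{-1}(H)$ is extended as well, so the pair $(A/H^{n+1},H/H^{n+1})$ is algebraizable. By Proposition \ref{pairs}, $A$ is algebraizable.

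The last assertion is contained in Lemma \ref{affine}.
\end{proof}

\begin{thm}\label{orders}
In Theorem \ref{main} one can take:
\begin{enumerate}
\item $N=1$, if $f$ has projective conormal module, in particular if it is a local complete intersection;
\item $N=0$, if $\FY$ lies over $\mathbb Q$ and $\FX$ is defined by one non zero divisor in an affine formal scheme that is smooth over $\FY$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1), $f^+$ has projective conormal module by \ref{basechange}. Apply Lemma \ref{reduction} and Proposition \ref{lci} with $L=H$. In case (2), let $\FX=\spf(R/(g))$ and perform the construction \ref{plus} on $\spf(R)$. Then $\FX^+$ is defined by $g$ in $\spf(R[[U]])$, which is smooth over $\FW$. Apply Proposition \ref{hyper}, and Lemma \ref{reduction} for $\FT=\FS_0$ and $\FT=\FX$.
\end{proof}

\begin{cor}\label{adic}
Let $f\colon\FX\to\FY$ be a pseudo-finite type map in $\sfn$ with $\FX$ affine, and suppose that $\FS_0\to\FY$ is adic. Then $f$ has an algebraization $f'\circ\kappa$ such that $\FX'$ is affine and $\kappa$ maps $\FS_0$ isomorphically onto the singular subscheme of $f'$.
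\end{cor}

\begin{proof}
Each $\FS_n\to\FY$ is adic, hence of finite type, so it is its own algebraization. By Theorem \ref{main}, $f$ has an algebraization with $\FX'$ affine. Let $\FS_0'$ be the singular subscheme of $f'$. The completion morphism $\FS_0\to\FS_0'$ is adic, so it is an open immersion \cite[Theorem 7.3]{AJP2}. Its complement is a closed subset of $\FX'$ disjoint from the closed subset $\kappa(\FX)$. Choose a function on $\FX'$ that vanishes on the first subset and equals $1$ on the second, and replace $\FX'$ by the corresponding principal open subset.
\end{proof}

The hypothesis holds, for example, when $\CH_f$ contains an ideal of definition of $\FX$. If $\CH_f=\CO_\FX$ we obtain the global form of \cite[Theorems 7.12 and 7.13]{AJP2}.

\begin{cor}\label{smooth}
Let $f\colon\FX\to\FY$ be a smooth (respectively, \'etale) map in $\sfn$. Every affine open subset of $\FX$ is a completion of an affine formal scheme that is adic smooth (respectively, adic \'etale) over $\FY$.
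\end{cor}

\begin{proof}
We may assume that $\FX$ is affine. In Corollary \ref{adic} the singular subscheme of $f'$ is empty, so $f'$ is smooth. If $f$ is \'etale, the support of $\om_{\FX'/\FY}$ does not meet $\kappa(\FX)$, and we remove it in the same way.
\end{proof}

We finish by showing that these statements are sharp. In the first three examples, $k$ is an algebraically closed field and $R=k[[x,y,t]]$. Algebras of finite type over $k$ are excellent. Therefore, if a complete local $k$-algebra has an algebraization $C$, then its nilradical and the radical ideal of its non regular locus are extended from $C$.

\begin{ex}\label{whitney}
\emph{The conditions of Theorem \ref{main} can fail.} This is a variant of Whitney's example \cite{Wh}. Let $\lambda,\mu\in k[[t]]$ be algebraically independent over $k$, with $0,1,\lambda(0),\mu(0)$ distinct, and put
\[
w=xy(x-y)(x-\lambda y)(x-\mu y).
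\]
Suppose that $R/(w)$ is the completion of the local ring $C$ of a $k$-scheme of finite type at a closed point. The non regular locus of $R/(w)$ is defined by $(x,y)$. So this ideal is extended from a prime $\fq\subset C$, and $k(\fq)\subset k((t))$ has transcendence degree one over $k$. By flatness,
\[
\gr_\fq C\otimes_{C/\fq}k((t))\cong k((t))[x,y]/(w)
\]
as graded algebras. Hence, after a linear change of coordinates, the five points $w=0$ of the projective line are defined by a form over $k(\fq)$. Their cross ratios $\lambda$ and $\mu$ are then algebraic over $k(\fq)$, a contradiction. So $R/(w)$ is not algebraizable over $k$.
\end{ex}

\begin{ex}
\emph{In Theorem \ref{orders}, $N=0$ does not suffice in \textup{(1)}, and \textup{(2)} fails in positive characteristic.} Let $k$ have characteristic $p>0$, and put
\[
A=R[[v]]/\bigl(v^p(v+w^p)\bigr).
\]
The only nonzero partial derivative of the equation is $v^p$. So $A/H=R[[v]]/(v^p)$, which is algebraizable over $k$. The reduced ring of $A$ is $R[[v]]/(v(v+w^p))$, and its reduced non regular locus is $\spec(R/(w))$. By Example \ref{whitney}, $A$ is not algebraizable.
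\end{ex}

\begin{ex}
\emph{No value of $N$ works for all maps.} Given $n\ge0$, let $B=k[s]/(s^{n+2})$ and
\[
A=B[[x,y,t]]/I,\qquad I=(s^{n+1}w).
\]
Then $I^2=0$ and $I\cong R$ as an $A$-module. The image of $d$ lies in $sA^3$, which is annihilated by every linear map $A^3\to I$. Hence $H=\Ann(I)=sA$, and $A/H^{n+1}=(B/s^{n+1}B)[[x,y,t]]$ is algebraizable over $B$. Annihilators commute with flat base change, so if $A$ were algebraizable, then $A/\Ann(s^{n+1})=R/(w)$ would be algebraizable over $k$. Thus $\FS_n$ is algebraizable and $\spf(A)$ is not.
\end{ex}

\begin{ex}
\emph{The hypothesis that $\FX$ is affine cannot be dropped, even for smooth maps.} Non algebraizable formal schemes are classical (\emph{cf.} \cite[\S 5]{HM}), and we recall a standard construction. Let $X_0$ be a smooth complex quartic surface of Picard number one. It has a smooth formal deformation $\FX\to\spf(\mathbb C[[t]])$ to which no nontrivial line bundle of $X_0$ extends. The map $\FX\to\spec(\mathbb C)$ is smooth, so all its $\FS_n$ are empty.

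Suppose that $\FX$ is the completion along $X_0$ of a scheme $X'$ of finite type over $\mathbb C$. Shrinking $X'$, we may assume that it is smooth and connected. On an affine open subset of $X'$, choose a function that vanishes at some point of $X_0$ but not at its generic point. The closure of its divisor is a Cartier divisor on $X'$, and it cuts out a nonzero effective divisor on $X_0$. So a nontrivial line bundle of $X_0$ extends to $\FX$, a contradiction.
\end{ex}

\end{document}
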